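# HEAPABLE SUBSEQUENCES: SHARP ASYMPTOTICS AND A QUASI-POLYNOMIAL ALGORITHM

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Byers, Heeringa, Mitzenmacher and Zervas showed that a random permutation of $n$ numbers has a heapable subsequence of length $(1-o(1))n$, and a completely heapable one of length $\Omega(n)$. We determine how many elements must be left out. In both problems this number, divided by $\sqrt n$, converges to a Rayleigh distribution. For heaps of arbitrary shape we also find the limit law of the next term, which has order $n^{1/3}$. The best online algorithm leaves out $(1+o(1))\sqrt{2n}$ elements on average, even if it must build a complete heap. If it sees only relative ranks, the answer is $(\gamma+o(1))\sqrt n$, where $\gamma\approx2.48$.

We also show that a longest heapable subsequence of an arbitrary sequence can be computed in time $n^{O(\log n)}$. The problem is therefore not NP-hard, unless all of NP has quasi-polynomial algorithms.

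## 1. Introduction

An increasing subsequence is a path in which each element is later and larger than its parent. Byers, Heeringa, Mitzenmacher and Zervas [4] replaced the path by a binary tree, and called the resulting sequences *heapable*. For example, $2,5,4,6$ is heapable. The sequence $2,6,5,4$ is not, since its first element would need three children. The definition models hiring into a hierarchy, where each recruit reports to an earlier and better one and nobody supervises more than two people.

The main probabilistic result of [4] is that the longest heapable subsequence of a random permutation has length $(1-o(1))n$ with high probability, and that such a subsequence can be chosen online. The proof discards on the order of $n^{7/8}$ elements. When the tree must be complete, the result in [4] is $\Omega(n)$. This leaves several questions, all raised there in some form:

- What are the mean and the distribution of the optimal length?
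- How much is lost by requiring a complete tree?
- How much is lost by choosing online?
- Is finding a longest heapable subsequence NP-hard?

We answer the first three asymptotically, and the last under a standard complexity assumption.

1.1. **Overview of Results.** We start with the algorithmic question. The free slots of a greedily built heap move along noncrossing tracks, each of which can be described by $O(\log n)$ elements. Dynamic programming over pairs of tracks solves the problem in time $n^{O(\log n)}$ (Theorem 1). We do not obtain polynomial time.

For a random permutation $x$, the root turns out to be almost the only obstacle. A heap rooted at $x_i$ must omit everything earlier or smaller, which is about $i+x_i$ elements. We show that the optimal heap omits $\min_i(i+x_i)$ elements, plus a term of order $n^{1/3}$ caused by the root's two children. We find the joint limit law of the two terms (Theorem 2). In particular, the expected optimal length is
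$$n-\sqrt{\pi n/2}-(\kappa+o(1))\,n^{1/3}$$
for a constant $\kappa>0$.

We then show that a root can be extended to a *complete* heap, online and by comparisons alone, at a further cost of only $n^{1/3}(\log n)^{O(1)}$ elements (Theorem 3). The exponent $1/3$ is optimal. This raises the $\Omega(n)$ bound of [4] to $n-\Theta(\sqrt n)$, with the same Rayleigh law as before. It also reduces online selection to the choice of a single element, which gives the optimal constants in all three online models of [4] (Theorem 4).

1.2. **Previous Work.** For increasing subsequences, the limit law was found by Baik, Deift and Johansson [1], and the online optimum $(1+o(1))\sqrt{2n}$ by Samuels and Steele [12]. For heaps, probabilistic work since [4] has concerned the number of heaps needed to partition a random permutation. Istrate and Bonchiş [7] predicted logarithmic growth. This was proved by Basdevant, Gerin, Gouéré and Singh [2] and strengthened in [3]. Our Lemma 3 is a crude but uniform version of that result. We know of no earlier improvement of the subsequence bounds in [4].

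Chandrasekaran et al. found longest heapable subsequences in time $2^kn^{O(1)}$ when the optimum is $k$ [5], and in time $k^{O(k)}n$ when there are $k$ distinct values [6]. They record the general problem as open. We know of no earlier subexponential algorithm.

We borrow several ideas. The greedy rule, the use of early elements as guides, and the use of bands of values to fill levels come from [4]. The noncrossing picture of greedy heaps is in [2]. Following the lighter child is familiar from heavy path decompositions [13], and dynamic programming over separators of logarithmic size is a standard route to quasi-polynomial time (see, e.g., [9]). The stopping problem that arises for relative ranks is essentially the expected rank problem with interview costs, studied by Lorenzen [10] and Moriguti [11]. We claim no novelty for its solution.

## 2. Definitions

Breaking ties by index, we may assume that $x=x_1,\dots,x_n$ is a permutation of $[n]$. *Element* $i$ has *time* $i$ and *value* $x_i$. Write $i\prec j$ if $i<j$ and $x_i<x_j$. A *heap* is a binary tree on distinct elements in which $i\prec j$ whenever $i$ is the parent of $j$. Each node *owns* two *slots* for children.

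Number the *positions* of the infinite binary tree so that the root is $1$ and the children of $p$ are $2p$ and $2p+1$. A heap of size $m$ is *complete* if it occupies positions $1,\dots,m$. Let LHS and LCHS be the largest sizes of a heap and of a complete heap.

An *online* algorithm knows $n$, and must reject or irrevocably place each element on arrival. In the *permutation model* it sees $x_i$. In the *uniform model* it sees independent uniform numbers in $(0,1)$, whose ranks form $x$. In the *relative ranking model* it can only compare the elements seen so far. An algorithm that is asked for a complete heap scores zero if its final heap is not complete.

A heap rooted at $i$ omits at least
$$c(i)=i-1+|\{j>i:x_j<x_i\}|=i+x_i-2-|\{j:j\prec i\}|\tag{1}$$
elements. Put $\sigma=\min_i(i+x_i)$. A minimizer of $c$ has no predecessor under $\prec$, so $n-\mathrm{LHS}\ge\sigma-2$.

We will use the exchange argument behind [4, Theorem 1] in the following form.

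**Lemma 1.** *Suppose some elements can be assigned to distinct slots from a given set, so that the owner $i$ of the slot assigned to $j$ satisfies $i\prec j$. Then the following greedy rule finds such an assignment. Take the elements in order of time, and give $j$ a free slot whose owner $i\prec j$ has the largest possible value.*

*Proof.* Suppose a valid assignment gives the first element $j$ the slot $\alpha$, while the rule gives it $\beta$. Any element assigned to $\beta$ is later than $j$ and larger than the owner of $\alpha$, so it can move to $\alpha$. Make this exchange and use induction. $\square$

## 3. Computing a Longest Heapable Subsequence

Denote the slots of $i$ by $(i,0)$ and $(i,1)$, and give $(i,e)$ the *key* $2x_i+e$. A *track* is a sequence of slots $P=(i_0,e_0),\dots,(i_k,e_k)$ with $i_0\prec\dots\prec i_k$ and $k\le\log_2n$. It *starts* at $i_0$ and *passes* $i_1,\dots,i_k$. At time $t\ge i_0$ it *holds* the last of its slots with $i_s\le t$, and $P(t)$ denotes the key of that slot.

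For $s\ge1$, the slot $(i_s,1-e_s)$ is a *branch* of $P$ at time $i_s$. It is an *upper* branch if $e_s=0$ and a *lower* branch otherwise. We add two sentinel tracks $\bot$ and $\top$, with constant keys $-\infty$ and $+\infty$ and no branches. Write $P<_tQ$ if both tracks have started by time $t$ and $P(t')<Q(t')$ for all $t'\ge t$.

For $P<_tQ$, we define a number $F(P,Q,t)$, which counts the nodes still to be created between the two tracks. Let $j$ be the first time after $t$ at which $P$ has an upper branch or $Q$ has a lower branch. If there is no such time, $F=0$. If both happen at time $j$, then $F=-\infty$. Otherwise
$$F(P,Q,t)=1+\max_R\big(F(P,R,j)+F(R,Q,j)\big),$$
where $R$ ranges over the tracks whose first slot is that branch and which satisfy $P<_jR<_jQ$. An empty maximum is $-\infty$.

**Theorem 1.** *A longest heapable subsequence can be found in time $n^{O(\log n)}$.*

*Proof.* There are $n^{O(\log n)}$ tracks, so $F$ can be tabulated in the stated time. We claim that LHS is the maximum of
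$$1+F(\bot,P,r)+F(P,Q,r)+F(Q,\top,r)\tag{2}$$
over all $r$ and all $P<_rQ$ with first slots $(r,0)$ and $(r,1)$.

Suppose first that (2) is finite. We sweep $t$ from $r$ to $n$, maintaining a heap and a list of tracks ordered by $<_t$, with two invariants:

- the tracks hold exactly the free slots of the heap;
- (2) equals the size of the heap plus the sum of $F(\cdot,\cdot,t)$ over consecutive tracks, sentinels included.

Consider time $j=t+1$. If no track passes $j$, nothing changes. A track that passes $j$ acquires the key $2x_j$ or $2x_j+1$. If two did so, they would be consecutive, the first with an upper branch and the second with a lower one, and (2) would be $-\infty$. So suppose exactly one track passes $j$. Insert $j$ in the slot that this track held at time $t$. The track moves to one slot of $j$. The other slot is a branch into one of the two adjacent gaps, where we add a maximizing track $R$. Both invariants are preserved. At time $n$ all the terms $F$ vanish, so the heap has size (2).

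Conversely, take a longest heapable subsequence. By Lemma 1 it can be heaped by inserting each $j$ in the free slot with the largest key below $2x_j$. In the sorted list of free keys, the two new keys then take the place of the key they replace.

Start a track in each slot of the root. When the slot held by a track receives an element $j$, continue the track in the slot of $j$ whose final subtree is smaller, breaking ties arbitrarily. Start a new track in the other slot. The order of the tracks never changes. Moreover, consider the number of free slots of the final heap lying at or below the slot that a track holds. This number is at most $n$ initially, and it at least halves with each pass. So each track passes at most $\log_2n$ elements. These tracks are therefore admissible choices in the recursion, and each node other than the root contributes $1$ to it. Hence the maximum of (2) is at least LHS. $\square$

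In particular, the problem is not NP-hard if the Exponential Time Hypothesis holds.

## 4. Heapable Subsequences of Random Permutations

From now on $x$ is uniformly random, $n$ is large, and $L=\lceil\log_2n\rceil$. The notation $\tilde O$ hides fixed powers of $L$, and $a=(1\pm\delta)b$ means $|a-b|\le\delta b$.

### 4.1. Typical permutations.

Call $x$ *typical* if, for every arithmetic progression $I\subseteq[n]$ and every interval $Y\subseteq[n]$, the count $X=|\{i\in I:x_i\in Y\}|$ satisfies
$$|X-\mu|\le L\sqrt\mu+L^2,\qquad\text{where }\mu=|I||Y|/n.\tag{3}$$
The count is hypergeometric, so $\Pr(|X-\mu|\ge t)\le2\exp(-t^2/(2\mu+2t/3))$ by [8, Theorems 2.1 and 2.10]. There are at most $n^5$ pairs $(I,Y)$, so $x$ is typical with probability $1-n^{-\omega(1)}$. We mostly use (3) in the weaker form
$$X=(1\pm L^{-4})\mu+O(L^6),\tag{4}$$
which also absorbs the rounding of endpoints.

**Lemma 2.** *Let $x$ be typical, let $p,x_p\le n/2$, and let $s$ be an integer with $n^{1/5}\le s\le n^{4/5}$. Put $\ell=L^{12}$. There is a chain $p\prec p_1\prec\dots\prec p_\ell$ in which the $p_k$ have times in $(p+s,p+2\ell s]$ and values at most $x_p+2L^{19}n/s$. It can be selected online by comparisons.*

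*Proof.* Use the $s$ elements after $p$ as a sample. Let $y_0=x_p$, and let $y_k$ be the $(kL^7)$th smallest sample value above $x_p$. By (4), $y_\ell\le x_p+2L^{19}n/s$, and each band $(y_{k-1},y_k]$ has height at least $L^7n/(2s)$. By (4) again, some element with time in $(p+ks,p+(k+1)s]$ has its value in this band. Let $p_k$ be the first one. $\square$

**Lemma 3.** *If $x$ is typical, the elements of any rectangle of times and values can be partitioned into $O(L^7)$ heaps.*

*Proof.* Cut the rectangle, from bottom to top, into $O(L)$ bands. The first has height $1$, and a band of height $h$ is followed by one of height at most $3h/2+1$. Give each element, in order of time, any free slot of an earlier element in the band just below. If there is none, start a new heap.

Fix a band and a time, and let $\mu$ be the expected number of elements in the band up to that time. By then the band has supplied at least $(2-o(1))\mu-O(L^6)$ slots, and the next band has had at most $(3/2+o(1))\mu+O(L^6)$ elements. Applying this at the last time the next band starts a heap shows that it starts only $O(L^6)$ heaps. $\square$

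Finally, exposing $x_1,x_2,\dots$ in turn gives, for $1\le k\le n$,
$$\Pr(\sigma>k)=\prod_{i=1}^{k-1}\Big(1-\frac{k-i}{n-i+1}\Big)\le e^{-k(k-1)/(2n)}.\tag{5}$$
For $k\le n/4$ the product is $\exp(-k^2/(2n)+O(k/n+k^3/n^2))$. Hence $\mathbb E\sigma=\sqrt{\pi n/2}+O(1)$. Also $\sigma/\sqrt n$ converges in distribution to a Rayleigh variable $Z$, with $\Pr(Z>z)=e^{-z^2/2}$.

### 4.2. Heaps of arbitrary shape.

Let $\Pi$ and $\Pi'$ be Poisson processes of unit intensity on $(0,\infty)^2$, independent of each other and of $Z$. Define
$$\Lambda=\min\{u+u'+hh':(u,h)\in\Pi,\ (u',h')\in\Pi'\}.$$
Almost surely only finitely many pairs give a value below any fixed bound, so the minimum is attained and positive.

**Theorem 2.** *In distribution,*
$$\Big(\frac{\sigma}{\sqrt n},\ \frac{n-\mathrm{LHS}-\sigma}{n^{1/3}}\Big)\longrightarrow(Z,\Lambda).$$
*In particular $(n-\mathrm{LHS})/\sqrt n\to Z$. Moreover $\kappa=\mathbb E\Lambda$ is finite, and*
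$$\mathbb E\,\mathrm{LHS}=n-\sqrt{\pi n/2}-(\kappa+o(1))n^{1/3}.$$

*Proof.* By (5), with probability $1-n^{-\omega(1)}$ the permutation is typical and $\sigma\le L\sqrt n$. We use these two properties freely. Let $r$ minimize $i+x_i$.

For $a\le b$ with $x_a\ge x_b$, let $U(a,b)$ be the set of $j$ with $a\preceq j$ or $b\preceq j$. Apart from its root, any heap with at least two nodes lies in some $U(a,b)$, where $a$ and $b$ are children of the root, possibly equal. An element outside $U(a,b)$ is earlier than $a$, smaller than $x_b$, or inside the box $(a,b)\times(x_b,x_a)$. Let $X(a,b)$ count the elements of this box. If $a,x_b=O(n^{3/5})$, then by (4)
$$n-|U(a,b)|=a+x_b+X(a,b)+O(n^{1/5}).\tag{6}$$
Introduce the coordinates
$$a=r+un^{1/3},\quad x_a=x_r+hn^{2/3},\qquad b=r+h'n^{2/3},\quad x_b=x_r+u'n^{1/3}.$$
Call $(a,b)$ *$B$-regular* if $u,u'\in(0,B]$ and $h,h'\in[1/B,B]$. For an $L$-regular pair, (3) and (6) give
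$$n-|U(a,b)|=\sigma+(u+u'+hh'+o(1))n^{1/3}.\tag{7}$$

**Claim 1.** *If $(a,b)$ is $L$-regular, then $\mathrm{LHS}\ge|U(a,b)|-\tilde O(n^{2/9})$.*

*Proof.* Make $a$ and $b$ the children of $r$. Below them hang four chains from Lemma 2, with $(p,s)$ equal to
$$(a,\lceil n^{2/9}\rceil),\quad(a,\lceil n^{4/9}\rceil),\quad(b,\lceil n^{5/9}\rceil),\quad(b,\lceil n^{7/9}\rceil).$$
Let $T_k=p+2\ell s$ and $Y_k=x_p+2L^{19}n/s$ be the bounds for the $k$th chain, and put $T_5=n$. Then $T_1<T_2<b<T_3<T_4$ and $Y_1>Y_2>x_a>Y_3>Y_4$. Chain $k+1$ begins after time $T_k$.

The four rectangles $(T_k,T_{k+1}]\times(Y_k,n]$ are disjoint and contain no element used so far. By Lemma 3, the $k$th rectangle splits into $O(L^7)$ heaps. Attach these to the $\ell+1$ free slots of the $k$th chain. Every unused element of $U(a,b)$ lies in one of
$$[a,T_1]\times[x_a,n],\quad[T_1,T_2]\times[x_a,Y_1],\quad[T_2,b]\times[x_a,Y_2],$$
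$$[b,T_3]\times[x_b,Y_2],\quad[T_3,T_4]\times[x_b,Y_3],\quad[T_4,n]\times[x_b,Y_4].$$
Each of these has area $\tilde O(n^{11/9})$, and so contains $\tilde O(n^{2/9})$ elements. $\square$

**Claim 2.** *With probability $1-o(1)$, every $i\ne r$ has $i+x_i>\sigma+n^{2/5}$. Moreover, $\sigma/\sqrt n$ and the elements, viewed in the coordinates $(u,h)$ and $(u',h')$, converge jointly to $(Z,\Pi,\Pi')$ on bounded subsets of $(0,\infty)^2$.*

*Proof.* The expected number of pairs $i\ne j$ with $i+x_i\le L\sqrt n$ and $0\le j+x_j-i-x_i\le n^{2/5}$ is $O(L^3n^{-1/10})$. This proves the first statement.

For the second, condition on $x_i=y$, where $i+y=O(\sqrt n)$. Consider the triangle of cells with coordinate sum at most $i+y$, and any fixed disjoint rectangles in each of the two coordinate systems centered at $(i,y)$. Rectangles from different systems share only $O(n^{2/3})$ cells, which are empty with probability $1-o(1)$. Each region has $O(n)$ cells, with $o(n)$ in any row or column. Any $k$ cells in distinct unused rows and columns are all occupied with probability $(1+o(1))n^{-k}$. By the method of factorial moments, the counts in these regions are asymptotically independent and Poisson.

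Now $i$ is the unique minimizer exactly when the triangle contains no other element. This event has probability bounded away from zero, so conditioning on it does not change the limit for the rectangles. $\square$

For fixed $B$, let $\Lambda_{n,B}$ be the minimum of $u+u'+hh'$ over $B$-regular pairs. By Claim 2, $(\sigma/\sqrt n,\Lambda_{n,B})$ converges to $(Z,\Lambda_B)$, where $\Lambda_B$ is the corresponding restricted minimum for $\Pi$ and $\Pi'$. As $B\to\infty$, $\Lambda_B$ decreases to $\Lambda$. Claim 1 and (7) give
$$n-\mathrm{LHS}\le\sigma+(\Lambda_{n,B}+o(1))n^{1/3}.$$

For the opposite bound, fix $z,\delta>0$. Suppose a heap omits at most $\sigma+zn^{1/3}$ elements, and let $(a,b)$ be its pair. By (6), $a+x_b\le\sigma+(z+1)n^{1/3}$. The root is earlier than $a$ and smaller than $x_b$, so outside an event of probability $o(1)$ it is $r$, by Claim 2. Thus $0<u,u'\le z+1$.

Choose $\eta>0$ so small that, with probability at least $1-\delta$, neither coordinate system has an element in $(0,z+1]\times(0,\eta]$. Then $h,h'>\eta$. Now (4) and (6) force $hh'\le z+2$, so $h,h'\le(z+2)/\eta$. The pair is therefore $B$-regular for some $B=B(z,\delta)$, and (7) gives $\Lambda_{n,B}\le z+o(1)$. Letting $\delta\to0$ proves the convergence in distribution.

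It remains to prove uniform integrability. Let $2\le B\le L$. In expectation, $O(B^2)$ elements $i$ have $i+x_i\le B\sqrt n$. For each of them, the box
$$(i,i+Bn^{1/3}]\times(x_i+Bn^{2/3}/2,\ x_i+Bn^{2/3}]$$
is empty with conditional probability at most $e^{-B^2/3}$. The same holds with the roles of time and value exchanged. Together with (5), this shows that a $B$-regular pair exists except with probability $O(e^{-B^2/4})$. When one exists, Claim 1 and (7) give $n-\mathrm{LHS}-\sigma\le3B^2n^{1/3}$. At $B=L$ the exceptional probability is $n^{-\omega(1)}$, and always $-2\le n-\mathrm{LHS}-\sigma\le n$. So the means converge. $\square$

### 4.3. Complete heaps.

**Theorem 3.** *There is a deterministic online algorithm in the relative ranking model with the following property. If $x$ is typical and the algorithm is given as its root any element $r$ with $r+x_r\le n^{3/5}$, it builds a complete heap of size at least $n-r-x_r-\tilde O(n^{1/3})$.*

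We will fill successive groups of positions from nested L-shaped regions of the plane. Along each arm of an L only one coordinate matters, and the widening of the regions leaves a surplus of slots. A small skeleton supplies extra slots at the ends of the arms.

*Proof.* We describe the algorithm in four parts, and then show that it never gets stuck. Put $\epsilon=L^{-3}$ and $K=L^7$.

**Groups.** Let $M_j=\lceil(n+1)/2^{J-j}\rceil$, with $J\le L$ chosen so that $L^{11}\le M_0\le2L^{11}$. For $0\le j\le J$, let $G_j$ be the set of positions in $[M_{j-1},M_j)$, and let $N_j=|G_j|$. Then $N_j=M_{j-1}+O(1)=2N_{j-1}+O(1)$. The parent of a position in $G_j$ is less than $M_{j-1}$.

Call a position of $G_j$ *ordinary* if it is less than $\lfloor(n-2n^{3/5})/2^{J-j}\rfloor$, and *reserved* otherwise. Both children of an ordinary position of $G_{j-1}$ are ordinary positions of $G_j$. The number of reserved positions in $G_j$ is
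$$z_j=O(1+N_jn^{-2/5}).$$
Reserving them lets us postpone the choice of the final size.

**Skeleton.** Consider the last level of the tree that lies entirely in $[1,M_0)$. Each of its positions is in $G_0$ or has its left child in $G_0$. So the subtrees at positions $2$ and $3$ each contain at least $M_0/8-O(1)$ ordinary positions of $G_0$. Choose $K$ in each subtree. The *skeleton* consists of the positions less than $M_0$, together with the leftmost paths from the $2K$ chosen positions down to $G_J$. It has at most $3L^{11}\le\ell$ positions.

Put $r$ at the root. Fill the skeleton in the subtree at $2$, in increasing order of position, from the chain of Lemma 2 with $p=r$ and $s=\lceil n^{1/3}\rceil$. Fill the skeleton in the subtree at $3$ in the same way with $s=\lceil n^{2/3}\rceil$. The first chain ends before the second begins.

Let $i_0=r+2\ell\lceil n^{1/3}\rceil$, and let $w$ be the largest value used from the second chain. Thus $w=x_r+\tilde O(n^{1/3})$. From now on give element $i$ the coordinates
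$$t=i-i_0,\qquad y=x_i-w.$$
Put $D_0=\lceil L^{20}n^{2/3}\rceil$. Every skeleton element has $t,y\le D_0/2$, and has $t\le0$ or $y\le0$.

For $j\ge1$, the right children along the paths give $2K$ ordinary positions of $G_j$ outside the skeleton. Of these, $K$ are *early*, meaning that their parents have $t\le0$. The other $K$ are *low*, meaning that their parents have $y\le0$.

**Selection.** Put $A=L^{10}D_0^2/n=\tilde O(n^{1/3})$. For $1\le j\le J$ define
$$q_j=\lceil A/N_j\rceil,\qquad D_j^2=D_{j-1}^2+nq_jN_j.$$
We have $\max(A,N_j)\le q_jN_j\le A+N_j$, and hence $D_{j-1}^2/n\le jA+M_{j-1}\le(L+2)q_jN_j$. It follows that
$$1+\frac1{3L}\le\frac{D_j}{D_{j-1}}\le O(L^5),\qquad D_1\ge L^5D_0.\tag{8}$$
Also $D_J=n+\tilde O(n^{1/3})$ and $D_{J-1}\sim n/\sqrt2$. If $q_j>1$, then $D_j^2=O(nLA)$.

For $0\le j<J$, let $V_j$ be the $\lceil D_js/n\rceil$th smallest value among the $s=\lceil n^{1/3}\rceil$ elements after $r$. Let $V_J=n$ and $v_j=V_j-w$. By (4), $v_j=(1\pm\epsilon)D_j$.

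After $\lfloor n/2\rfloor$ elements, let $\hat w$ be twice the number of values at most $w$ seen so far. By (3), $|\hat w-w|\le n^{1/3}$. At this moment we fix the final size
$$m=n-i_0-\hat w-\lceil L^2A\rceil=n-r-x_r-\tilde O(n^{1/3}),$$
and delete the positions beyond $m$ from $G_J$. All of these are reserved. Let $N'_j$ be the number of remaining positions of $G_j$ outside the skeleton. Then $N'_j=(1+o(\epsilon))N_j$.

Group $0$ is *open* until time $t_0=D_0$. Group $j\ge1$ is open until it has received $N'_j$ elements, and $t_j$ denotes the time at which it closes. An element with $t,y>0$ is offered to the first open group $j$ with $y\le v_j$. It joins that group if $j\ge1$ and $q_j$ divides $t$. All other elements outside the skeleton are rejected.

These rules use only comparisons. The $V_j$ are known when $t=0$. The value $w$ is known by time $t_0$, and until then we accept only values above $V_0>w$. Group $J$ is kept open until $m$ is fixed; the next claim shows that it is not full by then.

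**Claim 3.** *Every group closes, and $t_j=(1\pm3\epsilon)D_j$. With $R_j=(0,t_j]\times(0,v_j]$, the rectangles $R_j$ are nested, and group $j\ge1$ receives exactly the elements of $R_j\setminus R_{j-1}$ with $q_j\mid t$.*

*Proof.* We show by induction that $t_jv_j=(1\pm\epsilon)D_j^2$. This gives the estimate for $t_j$, and nestedness then follows from (8). While it is open, group $j$ is offered the elements with $t>0$ and $0<y\le v_j$ outside $R_{j-1}$. Define $t^+$ and $t^-$ by
$$t^{+}v_j=t_{j-1}v_{j-1}+(1+\epsilon)nq_jN_j,\qquad t^{-}v_j=t_{j-1}v_{j-1}+(1-\epsilon)nq_jN_j.$$
Both products are $(1\pm\epsilon)D_j^2$, so both times exceed $t_{j-1}$. The region offered up to either time is a union of two rectangles. By (4), fewer than $N'_j$ elements with $q_j\mid t$ are offered by time $t^-$. At least $N'_j$ are offered by time $t^+$, unless the sequence ends first. That exception can arise only for $j=J$.

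Suppose then that group $J$ never closes. Every rejected element has $t\le0$, has $y\le0$, or lies in the last $R_j$ with $q_j>1$. So at most $i_0+w+O(LA)<n-m$ elements are rejected. This is impossible, since at most $m$ are accepted. $\square$

**Placement.** Divide the elements of group $j$ into the *top arm* ($t\le t_{j-1}$), the *right arm* ($y\le v_{j-1}$), and the *corner* (the rest). Corner elements go to the reserved positions of $G_j$ until these are full. All other elements of the group go to ordinary positions of $G_j$ by the greedy rule of Lemma 1. Note that $m$ is fixed before the corner of group $J$ begins.

**Claim 4.** *Every accepted element finds a position.*

*Proof.* We use induction on $j$. The parent of any position of $G_j$ belongs to the skeleton or to an earlier group, so it has $t\le t_{j-1}$ and $y\le v_{j-1}$. A corner element can therefore take any position of $G_j$.

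By Claim 3 and (8), both $t_j-t_{j-1}$ and $v_j-v_{j-1}$ equal $(1+O(L^{-2}))(D_j-D_{j-1})$. Put
$$d_j=\frac{D_j-D_{j-1}}{nq_j}=\frac{N_j}{D_j+D_{j-1}}.$$
The corner has $(1+o(1))d_j(D_j-D_{j-1})=\Omega(N_j/L)$ elements, enough to fill the reserved positions. By Lemma 1, it now suffices to assign the two arms to distinct ordinary positions, since the remaining corner elements can take whatever is left.

Allot to the top arm the following positions of $G_j$:

- the $K$ early positions;
- both children of each top arm element of group $j-1$;
- the left child of each corner element of group $j-1$ that is in an ordinary position.

Allot to the right arm the low positions, both children of each right arm element of group $j-1$, and the right children of the same corner elements. The two allotments are disjoint and consist of ordinary positions.

For the top arm only time matters. It is enough to show, for each $0<\tau\le t_{j-1}$, that the number of its elements with $t\le\tau$ is at most the number of allotted positions whose parents arrive before $\tau$. Put $\mu=\tau d_j$. By (4), the first number is at most
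$$(1+O(L^{-2}))\mu+O(L^6).\tag{9}$$
If $j=1$, then $\mu\le N_1D_0/D_1=O(L^6)$, and the early positions suffice. If $j\ge2$, the second number is at least
$$K+(1-O(L^{-2}))\big(\tau+\min(\tau,t_{j-2})\big)d_{j-1}-O(L^6)-z_{j-1}\mathbf 1[\tau>t_{j-2}].\tag{10}$$
Since $\min(\tau,t_{j-2})\ge\tau t_{j-2}/t_{j-1}$, Claim 3 and (8) give
$$\big(\tau+\min(\tau,t_{j-2})\big)d_{j-1}\ge(1-O(\epsilon))\frac{\tau N_{j-1}}{D_{j-1}}\ge(1-O(\epsilon))\,\mu\,\frac{D_j+D_{j-1}}{2D_{j-1}}\ge\Big(1+\frac1{7L}\Big)\mu.$$
If $\tau>t_{j-2}$, then $\mu\ge N_j/L^{O(1)}$ by (8), so $z_{j-1}=O(1)+o(\mu/L)$. As $K=L^7$, we conclude that (10) exceeds (9).

For the right arm only value matters. The same calculation applies with $t$ and $y$ exchanged, and with low positions in place of early ones. $\square$

By Claims 3 and 4, the algorithm fills exactly the positions $1,\dots,m$. $\square$

Applying the theorem to the minimizer of $i+x_i$, and using (5), gives the following.

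**Corollary 1.** *With probability $1-n^{-\omega(1)}$,*
$$\sigma-2\le n-\mathrm{LCHS}\le\sigma+\tilde O(n^{1/3}).$$
*Hence $(n-\mathrm{LCHS})/\sqrt n\to Z$ in distribution, and $\mathbb E\,\mathrm{LCHS}=n-\sqrt{\pi n/2}-\tilde O(n^{1/3})$.*

Since $\mathrm{LCHS}\le\mathrm{LHS}$, Theorem 2 shows that the exponent $1/3$ cannot be lowered, either here or in Theorem 3.

### 4.4. Online selection.

For $T\ge2$, let $f_T$ be the solution on $(0,T]$ of
$$f'(s)=-1+\frac1s\sum_{k\ge1}\Big(f(s)-\frac ks\Big)^+,\qquad f(T)=0.\tag{11}$$
Put $\gamma=\lim_{T\to\infty}f_T(0+)$. The proof below shows that this limit exists. Numerical integration gives $\gamma\approx2.48$, although we do not use this value.

**Theorem 4.** *The largest expected size of a heap built online is*

- *$n-\sqrt{2n}+\tilde O(n^{1/3})$ in the permutation and uniform models;*
- *$n-(\gamma+o(1))\sqrt n$ in the relative ranking model.*

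*The same holds for complete heaps.*

*Proof.* The root chosen by an online algorithm is a stopping time $\tau$, and the algorithm omits at least $c(\tau)$ elements. Conversely, call a stopping rule *good* if $\tau+x_\tau\le n^{3/5}$ with probability $1-n^{-\omega(1)}$. Follow a good rule by the algorithm of Theorem 3. By (1) and (4), the result is a complete heap that omits at most $\mathbb Ec(\tau)+\tilde O(n^{1/3})$ elements on average. It remains to minimize $\mathbb Ec(\tau)$, and to do so nearly optimally with a good rule.

In the permutation model, the numbers $|\{j>i:x_j<x_i\}|$ are independent and uniform on $\{0,\dots,n-i\}$. The first $i$ of them carry the same information as $x_1,\dots,x_i$. So the optimum is $u_n$, where $u_1=0$ and $u_k=\mathbb E\min(\xi,1+u_{k-1})$, with $\xi$ uniform on $\{0,\dots,k-1\}$.

We claim that $u_k\ge\sqrt{2k}-2$. For $k\ge2$ put $y=\sqrt{2k-2}$. By induction and the inequality $\sum_{i\ge0}(\beta-i)^+\le(\beta+\frac12)^2/2$,
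$$u_k\ge\mathbb E\min(\xi,y-1)\ge y-1-\frac{(y-\frac12)^2}{y^2+2}\ge y-2+\frac1y\ge\sqrt{2k}-2.$$
The permutation model can simulate the uniform model by drawing the order statistics in advance. So this lower bound holds in both models, and it suffices to match it in the uniform one. Accept the first number below $\theta=\sqrt{2/n}$. This rule is good, and $\mathbb Ec(\tau)\le1/\theta+n\theta/2+o(1)=\sqrt{2n}+o(1)$.

In the relative ranking model, let $\rho_t$ be the rank of element $t$ among the first $t$. The $\rho_t$ are independent, $\rho_t$ is uniform on $[t]$, and
$$\mathbb E[c(t)\mid\rho_1,\dots,\rho_t]=t-1+\frac{(n-t)\rho_t}{t+1}.$$
From any time after $\sqrt n$ we may use the *fallback rule*, which accepts the first $t$ with $\rho_t\le t/\sqrt n$. It stops with probability at least $1/(2\sqrt n)$ at each step, so its expected further cost is at most $3\sqrt n$. In particular the optimum $C_n$ is $O(\sqrt n)$.

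Fix $T$, and truncate the problem by charging only $H=\lfloor T\sqrt n\rfloor$ if none of the first $H$ elements is accepted. The optimal further cost $g_t$ after $t$ rejections satisfies $g_H=0$ and
$$g_t-g_{t-1}=-1+\frac1t\sum_{k=1}^t\Big(1+g_t-\frac{(n-t)k}{t+1}\Big)^+.$$
Under the scaling $t=s\sqrt n$ and $g_t=f(s)\sqrt n$, this is an Euler scheme for (11), with an error $o(1)$ in the right side. On $0<s\le T$ and $0\le f\le T$, the right side of (11) is uniformly Lipschitz; note that the sum vanishes for $s<1/T$. Hence $g_0/\sqrt n\to f_T(0+)$.

Clearly $g_0\le C_n$. By Markov's inequality, the optimal truncated rule rejects all $H$ elements with probability $O(1/T)$. Continuing with the fallback rule in that case shows that $C_n\le g_0+O(\sqrt n/T)$. Letting $T\to\infty$ proves that $\gamma$ exists and that $C_n/\sqrt n\to\gamma$.

Finally, for fixed $T$ this combined rule stops by time $L^2\sqrt n$ with probability $1-n^{-\omega(1)}$, and it stops only when $\rho_t=O(t/\sqrt n)$. On a typical permutation, (4) then gives $x_\tau=\tilde O(\sqrt n)$. So the rule is good. $\square$

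## 5. Open Problems

Several questions remain.

- Can a longest heapable subsequence be found in polynomial time? Theorem 1 makes NP-hardness unlikely, but does not exclude a superpolynomial lower bound.
- Does the second-order law of Theorem 2 also hold for complete heaps? Corollary 1 determines that term only up to logarithmic factors.
- What is the next term for the online problems?
- Is there a closed form for $\kappa$? Claim 1 suggests that the grandchildren of the root contribute a further term of order $n^{2/9}$. Does the expansion continue through all the exponents $\frac12(\frac23)^k$?
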